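\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Bier}{{\mathrm{Bier}}}

\begin{document}

\title[Bier spheres over multiplexes]{A short proof of the Billera--Nevo theorem on Bier spheres over multiplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric $g$-vector, Eulerian poset, Bier poset, multiplex}

\begin{abstract}
Billera and Nevo proved that the Bier sphere of a sufficiently large ideal in the face poset of a multiplex has nonnegative toric $g$-vector. We derive their theorem from one identity, valid over any Eulerian poset. For multiplexes, the negative terms of this identity have too high a degree to affect the $g$-vector.
\end{abstract}

\maketitle

\section{Introduction}
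Let $P$ be a finite poset with a minimum $\hat 0$, and let $\hat P$ be $P$ with a new maximum $\hat 1$ adjoined. One calls $P$ \emph{Gorenstein$^*$} when $\hat P$ is Eulerian and Cohen--Macaulay. Stanley defined the toric $g$-vector $g(P)$ of such a poset and proposed the following.

\begin{conjecture}(\cite[Conjecture 4.2]{St87})\label{conj}
The toric $g$-vector of a Gorenstein$^*$ meet semi-lattice is an $M$-sequence, and so has no negative entry.
\end{conjecture}

This was proved for simplicial polytopes in \cite{St80}, for simplicial Bier spheres in \cite{BPSZ}, and later for all simplicial spheres \cite{Ad,PP}. Nonnegativity holds for every polytope \cite{Karu}. Billera and Nevo established it for a family with many members that are neither simplicial nor polytopal.

\begin{theorem}(\cite[Theorem 1.2]{BN})\label{thm:main}
For $n\ge d\ge 4$, let $M$ be the poset of proper faces, including the empty one, of the $d$-dimensional multiplex on $n+1$ vertices. Suppose that $I$ is an ideal of $M$ and that every element of rank at most $\lceil d/2\rceil+1$ lies in $I$. Then $P=\Bier(M,I)$ is a Gorenstein$^*$ meet semi-lattice with nonnegative toric $g$-vector.
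\end{theorem}

The proof in \cite{BN} removes elements from the ideal one at a time, finds the change in the $h$-polynomial at each step, and works out the coefficients of this change case by case. Here we compute $(1-x)$ times the $h$-polynomial directly, as a difference of two sums, and observe that the second sum vanishes in degrees at most $d/2$. No local moves or coefficient computations are needed. The argument uses the hypothesis only for ranks up to $\lfloor d/2\rfloor+1$, so for odd $d$ it proves slightly more. The facts we quote are the Dehn--Sommerville relations and Theorems \ref{thm:bier} and \ref{thm:multiplex}, all of which are also quoted in \cite{BN}.

The way we split the sum comes from Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler, who used it to show that Bier posets are Eulerian \cite[Section 3]{BPSZ}; their computation is the case $x=0$ of ours. Our weights on intervals already occur in \cite{BN}. Ferroni and Riccardi \cite{FR} sum the same weights over all intervals of an Eulerian poset and obtain its $Z$-polynomial.

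Section \ref{sec:prelim} recalls $g$-vectors, Bier posets and multiplexes. Section \ref{sec:compute} contains the identity and the proof of Theorem \ref{thm:main}, and Section \ref{sec:last} compares the identity with earlier formulas and applies it to other polytopes.

\section{Preliminaries}\label{sec:prelim}
\textbf{The $g$-vector.}
A finite graded poset $E$ with $\hat 0$ and $\hat 1$ is \emph{Eulerian} if each interval with more than one element has as many elements of even rank as of odd rank. Intervals of $E$, the opposite poset $E^*$, and products of Eulerian posets are again Eulerian. We write $r$ for the rank function.

Let $E$ be Eulerian of rank $\rho$. If $\rho=0$, put $g_E=1$. If $\rho>0$, put
\[
h_E(x)=\sum_{t<\hat 1} g_{[\hat 0,t]}(x)\,(x-1)^{\rho-1-r(t)},
\]
and let $g_E(x)$ consist of the terms of $(1-x)h_E(x)$ of degree less than $\rho/2$ \cite{St87}. The \emph{toric $g$-vector} $g(P)$ is the sequence of coefficients of $g_{\hat P}$. We denote the reversed polynomial by
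\[
\tilde g_E(x)=x^{\rho}g_E(1/x).
\]

For $\rho>0$, the Dehn--Sommerville relations \cite[Theorem 2.4]{St87} state that $h_E(x)=x^{\rho-1}h_E(1/x)$. Hence the coefficients of $x^i$ and $x^{\rho-i}$ in $(1-x)h_E$ are opposite, so $(1-x)h_E=g_E-\tilde g_E$. By the definition of $h_E$, this says
\begin{equation}\label{eq:basic}
\sum_{t\in E} g_{[\hat 0,t]}(x)\,(x-1)^{\rho-r(t)}=\tilde g_E(x).
\end{equation}
Equation \eqref{eq:basic} is also true, trivially, for $\rho=0$.

The following product rule is well known; see \cite{Kalai} for polytopes and \cite[Proposition 4.1]{BHW} in general. We prove it by the standard uniqueness argument of Kazhdan--Lusztig--Stanley theory \cite{St92}, as is done for posets of intervals in \cite{FR}.

\begin{lemma}\label{lem:product}
If $E$ and $F$ are Eulerian, then $g_{E\times F}=g_E\,g_F$.
\end{lemma}
\begin{proof}
Induct on the rank $\rho$ of $E\times F$, the case $\rho=0$ being clear. Let $\rho>0$ and $u=g_{E\times F}-g_Eg_F$, so that $\deg u<\rho/2$. From \eqref{eq:basic} for $E\times F$ subtract the product of \eqref{eq:basic} for $E$ and \eqref{eq:basic} for $F$. By induction the summands indexed by $(s,t)\ne(\hat 1,\hat 1)$ cancel, leaving $u(x)=x^\rho u(1/x)$. The left side has terms only in degrees below $\rho/2$, and the right side only in degrees above $\rho/2$. Thus $u=0$.
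\end{proof}

\textbf{Bier posets.}
Let $Q$ be a finite poset with a minimum, and $I$ a nonempty ideal of $Q$. The elements of $\Bier(Q,I)$ are the intervals $[a,b]$ of $\hat Q$ with $a\in I$ and $b\notin I$, and $[a',b']\le[a,b]$ means that $a'\le a$ and $b\le b'$.

\begin{theorem}(\cite[Sections 1--3]{BPSZ})\label{thm:bier}
Let $P=\Bier(Q,I)$. If $\hat Q$ is graded, then $\hat P$ is graded of the same rank. If $\hat Q$ is Eulerian, Cohen--Macaulay or a lattice, then $\hat P$ has the same property.
\end{theorem}

\textbf{Multiplexes.}
For $n\ge d\ge 2$, Bisztriczky \cite{Bis} constructed the \emph{multiplex} $M^{d,n}$. It is a $d$-polytope with vertices $v_0,\dots,v_n$ and facets
\[
\mathrm{conv}\{v_j:\ 0<|j-i|<d\},\qquad 0\le i\le n,
\]
where $v_j$ is read as $v_0$ for $j<0$ and as $v_n$ for $j>n$.

\begin{theorem}\label{thm:multiplex}
(a) Multiplexes are self-dual, and their faces of dimension at least $2$ are multiplexes. (\cite{Bis})

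(b) The face lattice of $M^{d,n}$ has $g$-polynomial $1+(n-d)x$. (\cite[Section 2]{BBS})
\end{theorem}

\section{Computing $g(\Bier(Q,I))$}\label{sec:compute}
Suppose that $\hat Q$ is Eulerian of rank $d+1$. For $t\in\hat Q$ write
\[
p_t=g_{[\hat 0,t]},\qquad q_t=g_{[t,\hat 1]^*}.
\]
The reversals of these polynomials are $\tilde p_t(x)=x^{r(t)}p_t(1/x)$ and $\tilde q_t(x)=x^{d+1-r(t)}q_t(1/x)$. The notation $t\notin I$ means $t\in\hat Q-I$.

\begin{lemma}\label{lem:identity}
For any nonempty ideal $I$ of $Q$, the poset $P=\Bier(Q,I)$ satisfies
\begin{equation}\label{eq:identity}
(1-x)\,h_{\hat P}=\sum_{t\notin I}p_t\,\tilde q_t-\sum_{t\notin I}\tilde p_t\,q_t.
\end{equation}
\end{lemma}
\begin{proof}
For $a\le b$ in $\hat Q$, let $w(a,b)=p_a\,q_b\,(x-1)^{r(b)-r(a)}$. Applying \eqref{eq:basic} to $[\hat 0,b]$ and to $[a,\hat 1]^*$ gives
\begin{equation}\label{eq:sums}
\sum_{a:\,a\le b}w(a,b)=\tilde p_b\,q_b,\qquad \sum_{b:\,b\ge a}w(a,b)=p_a\,\tilde q_a.
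\end{equation}
The elements of $P$ weakly below $[a,b]$ form a copy of $[\hat 0,a]\times[b,\hat 1]^*$. This poset has rank $d+1-(r(b)-r(a))$, and its $g$-polynomial is $p_aq_b$ by Lemma \ref{lem:product}. Since $\hat P$ is Eulerian of rank $d+1$, the definition of $h_{\hat P}$ reads
\[
(x-1)\,h_{\hat P}=\sum_{[a,b]\in P}w(a,b).
\]
The pairs $a\le b$ with $b\notin I$ are of two kinds. Those with $a\in I$ are the elements of $P$. The others are exactly the pairs $a\le b$ with $a\notin I$, because $I$ is an ideal. Therefore
\[
(x-1)\,h_{\hat P}=\sum_{b\notin I}\ \sum_{a:\,a\le b}w(a,b)-\sum_{a\notin I}\ \sum_{b:\,b\ge a}w(a,b),
\]
and \eqref{eq:sums} turns this into \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As the face lattice of a $d$-polytope, $\hat M$ is an Eulerian Cohen--Macaulay lattice of rank $d+1$. By Theorem \ref{thm:bier} so is $\hat P$. Thus $P$ is a Gorenstein$^*$ meet semi-lattice.

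Take $Q=M$. Every $p_t$ has nonnegative coefficients and degree at most $1$. For faces of dimension at least $2$ this is Theorem \ref{thm:multiplex}, and for the empty face, a vertex or an edge we have $p_t=1$. By self-duality every $q_t$ equals some $p_s$, so the first sum in \eqref{eq:identity} has nonnegative coefficients.

Let $m=\lfloor d/2\rfloor$. If $t\notin I$, then $r(t)\ge m+2$, so $\tilde p_t=x^{r(t)}p_t(1/x)$ is divisible by $x^{m+1}$. The second sum in \eqref{eq:identity} therefore vanishes in degrees $0,\dots,m$. The coefficients of $(1-x)h_{\hat P}$ in these degrees are the entries of $g(P)$, which are thus nonnegative.
\end{proof}

\section{Concluding remarks}\label{sec:last}
For $t\ne\hat 1$, the Dehn--Sommerville relations show that $p_t\tilde q_t-\tilde p_tq_t$ is $(1-x)$ times the change in the $h$-polynomial found in \cite[Lemma 3.1]{BN}. So \eqref{eq:identity} is the sum of those local formulas, in a form that separates their positive and negative parts.

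When $\hat Q$ is a Boolean lattice, all $p_t$ and $q_t$ equal $1$. If $f_k$ counts the elements of rank $k$ in $I$, then \eqref{eq:identity} gives $g_k(\Bier(Q,I))=f_k-f_{d+1-k}$ for $k\le d/2$. This is the formula of \cite[Section 5]{BPSZ}.

Finally, let $\hat Q$ be the face lattice of any $d$-polytope. The $p_t$ and $q_t$ are the $g$-polynomials of the faces of the polytope and of its polar, so they have nonnegative coefficients by \cite{Karu}. The last paragraph of the proof above then shows that $g(\Bier(Q,I))$ is nonnegative whenever
\[
r(t)-\deg p_t>\lfloor d/2\rfloor\qquad\text{for all }t\in Q-I,
\]
the same inequality for $t=\hat 1$ being automatic. In a simplicial polytope $p_t=1$ for all $t\in Q$, so there it suffices that $I$ contain the elements of rank at most $\lfloor d/2\rfloor$. We make no claim here about the $M$-sequence part of Conjecture \ref{conj}.

\end{document}
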